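\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\LM{{\mathsf L}}
\def\RM{{\mathsf R}}
\def\Res{{\rm Res}}
\def\Ind{{\rm Ind}}
\def\op{{\rm op}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title[Stokes matrices on products with orbifold lines]
{Stokes Matrices and Full Exceptional Collections on Products with Orbifold Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined form of Dubrovin's conjecture asserts that the Stokes data of a
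semi-simple quantum cohomology are integral, and that they come from a full
exceptional collection. For a variety which has a full exceptional collection,
and under a connectedness condition, we prove that the first assertion implies
the second after multiplication by one fixed factor. The factor does not depend
on the variety, on its dimension or on the rank of its cohomology. For Stokes
matrices it can be taken to be a product of two orbifold projective lines. We
also give conditions under which integrality follows from the discreteness of
a monodromy group.
\end{abstract}
\maketitle

\section{Introduction}

The genus zero Gromov--Witten invariants of a smooth projective variety $X$
over $\CC$ deform the cup product on $H^*(X)$. When the deformation converges,
it defines a Frobenius manifold \cite{d:1}. At a semi-simple point, this
manifold is encoded in the monodromy data of a linear differential equation
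with one regular and one irregular singularity \cite{d:2}. Dubrovin \cite{d:3}
predicted that these data can be found in the derived category
$D^b{\rm coh}(X)$.

We write $K(X)$ for the Grothendieck group of $X$, with the Euler form
$\chi(\E,\E')=\sum_p(-1)^p\dim{\rm Ext}^p(\E,\E')$.

\begin{defn}
\begin{enumerate}
\item A sequence $(\E_1,\dots,\E_n)$ in $D^b{\rm coh}(X)$ is a {\it full
exceptional collection} if it generates the category,
${\rm Ext}^*(\E_i,\E_i)=\CC$, and ${\rm Ext}^*(\E_j,\E_i)=0$ for $i<j$. Its
{\it Euler matrix} is $(\chi(\E_i,\E_j))$.
\item An upper unitriangular integer matrix $(S_{ij})$ is {\it primitive} if,
for each prime $p$, the graph on $\{1,\dots,n\}$ which joins $i<j$ when
$p\nmid S_{ij}$ is connected. A collection is primitive if its Euler matrix is.
\end{enumerate}
\end{defn}

A matrix is primitive as soon as its entries $\pm1$ form a connected graph.
This happens for the standard collections on blow-ups of $\PP^2$. The standard
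collection on $\PP^2$ itself is not primitive.

By means of the Gamma class, the solutions with prescribed asymptotics at the
irregular singularity give a basis $F=(f_1,\dots,f_n)$ of $K(X)\otimes\CC$. It
is called an {\it asymptotic basis}, and its Gram matrix is the Stokes matrix
(see Section~\ref{sec:asymptotic}). The quantitative part of Dubrovin's
conjecture and its refinement read as follows.

\begin{conj}[\cite{d:3,ggi,cdg}]\label{conj}
Suppose that the quantum cohomology of $X$ is convergent and semi-simple, and
that $X$ has a full exceptional collection.
\begin{enumerate}
\item The Stokes matrix is the Euler matrix of a full exceptional collection.
\item $($Gamma conjecture II$)$ There is a full exceptional collection with
$[\E_i]=f_i$ for all $i$.
\end{enumerate}
\end{conj}

Part (1) was proved for projective spaces by Guzzetti \cite{guz} and for
Grassmannians by Ueda \cite{u}. Iwaki and Takahashi \cite{it} proved it for the
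orbifold projective lines $\PP^1_A$ of positive Euler characteristic. Part (2)
is known for Grassmannians \cite{ggi,cdg}, toric Fano manifolds \cite{fz},
quadrics \cite{hk} and del Pezzo surfaces \cite{hkls}, among others.

Part (2) combines two assertions. The first is arithmetic: the $f_i$ lie in the
lattice $K(X)$. The second is categorical: this basis of the lattice lifts to a
full exceptional collection. The proofs just mentioned obtain the second
assertion from an explicit collection or from homological mirror symmetry. It
is not a formal consequence of the first. Eliseev \cite{el} found a basis of
$K(\PP^4)$ with unitriangular Gram matrix, no member of which is the class of
an exceptional object. Krah \cite{kr} found an exceptional collection on a
rational surface which gives a basis of $K(X)$ and is not full.

We show that, for primitive bases, the gap closes after multiplication by a
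factor chosen once and for all. Let $\FF_1$ be the blow-up of $\PP^2$ at a
point. Our main theorem is the following.

\begin{thm}\label{thm:main}
There is an odd integer $a\ge3$ with the following property. Let $X$ be any
smooth projective variety with convergent semi-simple quantum cohomology and a
primitive full exceptional collection. Suppose that an asymptotic basis lies in
$K(X)$ and that its Stokes matrix is primitive. Then$:$
\begin{enumerate}
\item Conjecture~\ref{conj}~$(1)$ holds for $X\times\PP^1_A\times\PP^1_A$,
where $A=(a,1,1)$.
\item Conjecture~\ref{conj}~$(2)$ holds for $X\times\FF_1^{2a}$.
\end{enumerate}
\end{thm}

The hypothesis that the basis lies in $K(X)$ is necessary for (2). The theorem
comes from a statement about lattices, Theorem~\ref{thm:lattice}, which
involves no hypothesis on quantum cohomology.

Dubrovin also expected the monodromy groups of well-behaved Frobenius manifolds
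to be discrete \cite{d:1}. Let $W(X)$ be the group generated by the reflections
$x\mapsto x-(\chi(x,f_i)+\chi(f_i,x))f_i$ of $K(X)\otimes\CC$. The same fixed
factor relates this expectation to Conjecture~\ref{conj}.

\begin{thm}\label{thm:discrete}
Let $X$ have convergent semi-simple quantum cohomology and a primitive full
exceptional collection of line bundles. Suppose that $[\O_X]$ belongs to some
asymptotic basis. Then the following are equivalent$:$
\begin{enumerate}
\item The Stokes matrix of $X$ is real and $W(X\times\FF_1^{2a})$ is discrete.
\item The asymptotic bases of $X$ lie in $K(X)$.
\item Gamma conjecture II holds for $X\times\FF_1^{2a}$.
\end{enumerate}
\end{thm}

The hypothesis on $\O_X$ is of the kind supplied by Gamma conjecture I
\cite{ggi,hkls}.

These results fall short of Conjecture~\ref{conj}. We do not prove integrality
or discreteness, and we cannot remove the auxiliary factor or the primitivity
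hypothesis. The constant $a$ is effective, but we have not computed it.

The proof compares $F$ with the basis $E$ given by a full exceptional
collection. Complex conjugation shows that $F$ is equivalent to its dual
$F^\vee$ under mutations. We therefore try to pass from $(F,F^\vee)$ to
$(E,E^\vee)$ with the help of additional exceptional vectors. In
Section~\ref{sec:frames} we show that this can be done with at most $Cn$
additional vectors present at any time, where $C$ is an absolute constant. In
Section~\ref{sec:universal} we show that a bounded number of copies of $K(X)$
can supply such vectors as often as needed. These copies are found in the
$K$-group of the product. Since mutations lift to the derived category, the
theorem follows.

Several ingredients are classical. Adding an exceptional vector is an algebraic
analogue of plumbing a Hopf band, for which see \cite{gg}.
Section~\ref{sec:frames} imitates Whitehead's lemma and the Steinberg relations
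\cite{mi}, with generators like those of van der Kallen \cite{vdk}. Moving a
pair of factors with trivial product through a factorization is a standard
device in the theory of Hurwitz equivalence; compare \cite{au}. The use of
Eichler transformations in reflection groups follows Ebeling \cite{eb}.

\section{Preliminary}

\subsection{Exceptional bases}
A {\it lattice} is a free abelian group of finite rank with an integral
bilinear form $\chi$. A sequence $E=(e_1,\dots,e_n)$ is {\it exceptional} if
$\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $i<j$. Its span $\spn E$ is
unimodular, hence a direct summand. We call $E$ primitive if its Gram matrix
is. For a vector $x$, define $\LM_Ex,\RM_Ex\in x+\spn E$ by
\[
\chi(E,\LM_Ex)=0,\qquad \chi(\RM_Ex,E)=0 .
\]
A {\it mutation} replaces adjacent members $(e,f)$ by $(\LM_ef,e)$ or by
$(f,\RM_fe)$. We write $\sim$ for the equivalence generated by mutations and
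changes of sign. For an exceptional concatenation $(A,B)$, the maps $\LM_A$ and
$\RM_B$ are isometric on $\spn B$ and $\spn A$ respectively, and
\begin{equation}
(A,B)\sim(\LM_AB,A)\sim(B,\RM_BA).
\end{equation}
In particular, any subsequence can be brought unchanged to the right end by
moving the other members to the left.

Put $(x,y)=\chi(x,y)+\chi(y,x)$ and $r_e(x)=x-(x,e)e$. For an exceptional pair
$e,f$ we have $\LM_ef=r_e(f)$ and $\RM_fe=r_f(e)$. All these definitions also
make sense over $\CC$. Mutations and changes of sign lift to mutations and
shifts of full exceptional collections \cite{bo}.

Let $E$ have Gram matrix $S$, and put
$e_i^\flat=\LM_{(e_1,\dots,e_{i-1})}e_i$. Then
\begin{equation}\label{eq:dual}
(e_n^\flat,\dots,e_1^\flat)\sim E,\qquad
\chi(e_j,e_i^\flat)=\delta_{ij},\qquad
\chi(e_j^\flat,e_i^\flat)=(S^{-1})_{ij}.
\end{equation}
For a lattice $K$, let $K^\op$ be the same group with the transposed form. An
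exceptional basis $E$ of $K$, read backwards, is an exceptional basis $E^\op$
of $K^\op$. If $E\sim F$, then $E^\op\sim F^\op$. The derived dual is an
isometry $K(X)^\op\to K(X)$, and we denote the image of $E^\op$ by $E^\vee$.

Let $G=(g_1,\dots,g_r)$ be an exceptional sequence in a lattice $N$, and let
$E_1,\dots,E_r$ be exceptional bases of $K$. Then
\begin{equation}\label{eq:labelled}
(E_1\otimes g_1,\dots,E_r\otimes g_r)
\end{equation}
is exceptional in $K\otimes N$. We call the $E_s$ its {\it labels}. If all
labels equal $E$, we write $E\boxtimes G$. The vectors $e_i\otimes g_s$ may then
be put in any order refining the product order, because incomparable vectors
are orthogonal on both sides.

\begin{lem}\label{lem:labels}
A mutation of $G$, together with the transposition of the two labels, does not
change the equivalence class of \eqref{eq:labelled}. If the entries $\pm1$ of
the Gram matrix of $G$ form a connected graph, then no permutation of the
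labels changes this class.
\end{lem}
\begin{pf}
The first statement follows from
$\LM_{E\otimes g}(x\otimes g')=x\otimes\LM_gg'$. If $\chi(g,g')=\pm1$, three
successive left mutations of the adjacent pair $(g,g')$ restore it up to signs
and exchange its labels. If $g,g'$ are not adjacent, move the members between
them to the left, make the exchange, and move them back. These transpositions
generate the symmetric group. \qed
\end{pf}

\subsection{Asymptotic bases}\label{sec:asymptotic}
We follow \cite{ggi} and \cite[Section~2]{hkls}. Let $X$ have a full exceptional
collection, so that $K(X)\otimes\CC\cong H^*(X)$. Convergence means that the
genus zero potential converges on a neighborhood $\mathcal B\subset H^*(X)$ of
the large radius limit. We take $\mathcal B$ connected, and invariant under
complex conjugation and under translation by $2\pi\sqrt{-1}H^2(X,\ZZ)$. On
$\mathcal B\times\CC^\times$ we have the flat connection
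\[
\nabla_{\gamma}=\partial_\gamma+z^{-1}\gamma\star_t,\qquad
\nabla_{z\partial_z}=z\partial_z-z^{-1}{\rm Eu}\star_t+\mu ,
\]
where ${\rm Eu}$ is the Euler field and $\mu$ is the grading operator. Let
$L(t,z)$ be Givental's fundamental solution. Iritani's framing \cite{ir}
\begin{equation}\label{eq:framing}
\mathcal Z(\alpha)=(2\pi)^{-\frac{\dim X}2}L(t,z)z^{-\mu}z^{c_1(X)}
\Bigl(\widehat\Gamma_X\cup\sum_p(2\pi\sqrt{-1})^p{\rm ch}_p(\alpha)\Bigr)
\end{equation}
identifies $K(X)\otimes\CC$ with the space of flat sections.

Choose $t$ such that the eigenvalues $u_i$ of ${\rm Eu}\star_t$ are distinct.
Choose $\phi\in\RR$ such that the numbers ${\rm Im}(e^{-\sqrt{-1}\phi}u_i)$ are
distinct, and index them in decreasing order. There is a unique flat section
$\mathcal Z(f_i)$ such that $e^{u_i/z}\mathcal Z(f_i)$ tends to the $i$-th
normalized idempotent as $z\to0$ in $|\arg z-\phi|<\pi/2+\varepsilon$. This
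defines the asymptotic basis $F$ at $(t,\phi)$, up to signs.

\begin{prop}[\cite{d:2,ggi,ir}]\label{prop:asymptotic}
An asymptotic basis is exceptional, and its Gram matrix is the Stokes matrix.
Any two asymptotic bases are equivalent. The tensor product of an asymptotic
basis with a line bundle is an asymptotic basis.
\end{prop}

If $F\subset K(X)$, then $F$ is a $\ZZ$-basis, since its span is a direct
summand of full rank.

\begin{lem}\label{lem:selfdual}
If an asymptotic basis $F$ lies in $K(X)$, then $F\sim F^\vee$.
\end{lem}
\begin{pf}
The Gromov--Witten invariants and $\widehat\Gamma_X$ are real. For
$\alpha\in K(X)$, formula \eqref{eq:framing} therefore gives
$\overline{\mathcal Z(\alpha)(t,z)}=\mathcal Z(\alpha^\vee)(\bar t,\bar z)$.
The eigenvalues and idempotents at $\bar t$ are conjugate to those at $t$, and
replacing $(t,\phi)$ by $(\bar t,-\phi)$ reverses their order. Thus $F^\vee$ is
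the asymptotic basis at $(\bar t,-\phi)$. \qed
\end{pf}

\begin{lem}\label{lem:product}
If $F$ and $G$ are asymptotic bases of $X$ and $Y$, then the asymptotic bases of
$X\times Y$ are equivalent to $F\boxtimes G$.
\end{lem}
\begin{pf}
By the product formula \cite{be} and Kaufmann's theorems \cite{ka}, the quantum
product of $X\times Y$ converges near $t\otimes1+1\otimes t'$. At this point it
is the tensor product of $\star_t$ and $\star_{t'}$. Along the locus of such
points the connection is the tensor product connection. The solution $L$ is
determined by flatness and its large radius asymptotics, so it is
multiplicative. So are the other terms of \eqref{eq:framing}.

Choose $t,t'$ such that the sums $u_i+u'_j$ are distinct, and choose a general
$\phi$. The tensor products of the asymptotic sections have the required
asymptotics, and their order refines the product order. \qed
\end{pf}

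\section{Frames and Surgery}\label{sec:frames}

\subsection{Frames}
An {\it extension} of a lattice $M$ is a lattice $P=\spn c\oplus M$, where $c$
is an exceptional sequence with $\chi(M,c)=0$. It is determined by the Gram
matrix of $c$ and the functionals $\chi(c_i,\cdot)|_M$. Any unitriangular matrix
and any functionals can occur.

\begin{defn}
A {\it frame} of $M$ is a pair $\tau=(c,H)$, where $P=\spn c\oplus M$ is an
extension and $H$ is an exceptional basis of $P$. Its {\it length} is the
length of $c$. We identify $(c,H)$ with $(c',H')$ if an isometry fixing $M$
pointwise carries $c,H$ to sequences equivalent to $c',H'$.

If $\spn b\oplus P$ is an extension of $P$, we call $((b,c),(b,H))$ a
{\it padding} of $\tau$. We write $\tau\approx_\ell\tau'$ if $\tau$ and $\tau'$
are joined by a finite chain of frames of length at most $\ell$, in which one
of any two neighbors is a padding of the other.
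\end{defn}

The number of steps in a chain is not restricted. An exceptional basis $H$ of
$M$ gives a frame $[H]=(\emptyset,H)$.

Let $T=\spn e\oplus M$ be an extension by one vector. For a frame $(c,H)$ of
$T$, put
\[
\Res_e(c,H)=((c,e),H),
\]
a frame of $M$. For a frame $(c,H)$ of $M$ on $P$, adjoin $e$ to $P$ with
$\chi(P,e)=0$, $\chi(e,c)=0$ and the given functional on $M$. Put
\[
\Ind_e(c,H)=(c,(e,H)),
\]
a frame of $T$. Both operations preserve paddings. Hence both carry
$\approx_\ell$ to $\approx_{\ell+1}$.

\begin{lem}\label{lem:indres}
The frame $\Res_e\Ind_e\rho$ is a padding of $\rho$. If $\tau$ has length
$\ell$, then $\Ind_e\Res_e\tau\approx_{\ell+2}\tau$.
\end{lem}
\begin{pf}
The first statement holds because $e$ and $c$ are orthogonal on both sides.

Let $\tau=(c,H)$ be a frame of $T$ on $P$. Form the extension
$P'=\spn f\oplus P$ with $\chi(f,\cdot)=\chi(e,\cdot)$ on $P$. Consider the
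frame
\[
\tau'=((c,e-f),(f,H))
\]
of $\spn f\oplus M\cong T$. The vector $w=f-e$ satisfies $\chi(w,P)=0$. The
isometric embedding $\RM_w:P\to P'$ fixes $M$ and sends $e$ to $f$. Since
\[
(f,H)\sim(H,w)\sim(w,\RM_wH),\qquad (c,w)\sim(w,\RM_wc),
\]
the frame $\tau'$ is a padding of $\tau$.

Next write $\Ind_e\Res_e\tau=((c,e),(f,H))$. Now $f$ denotes a new copy of $e$
with $\chi(f,c)=\chi(f,e)=0$. Pad this frame by a vector $z$ with $\chi(z,f)=1$
and $\chi(z,\cdot)=\chi(e,\cdot)$ on $P$. Put $v=z-f$. Then
\[
(z,f,H)\sim(f,v,H)\sim(f,\LM_vH,v),\qquad (z,c,e)\sim(c,e-z,z).
\]
The map $\LM_v$ fixes $M$ and $c$, and $\LM_ve-f=e-z$. For $x\in P$ we have
$\chi(f,\LM_vx)=\chi(e,x)$. Thus $(c,e-z)$ and $(f,\LM_vH)$ form a copy of
$\tau'$ on $P''=\spn f\oplus\LM_vP$. Move the last member of each sequence to the
left end. Both resulting vectors generate the rank one lattice
$\{x\mid\chi(P'',x)=0\}$, so they agree up to sign. The padded frame is
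therefore a padding of $\tau'$. \qed
\end{pf}

We say that two operations on frames {\it agree} if their values on a frame of
length $\ell$ are related by $\approx_{\ell+C_0}$, for an absolute constant
$C_0$. In this sense $\Ind_e$ and $\Res_e$ are mutually inverse.

\subsection{Surgery}
Fix a free abelian group $V$. For a form $\chi$ and an automorphism $t$ of $V$,
write $(\chi t)(x,y)=\chi(x,ty)$.

Let $u\in V$ and $\beta\in V^*$ satisfy $\beta(u)=0$, and let
$t=1+u\otimes\beta$. Extend $\chi$ to $T=V\oplus\ZZ e$ by
\begin{equation}\label{eq:surgery}
\chi(x,e)=\chi(x,u),\qquad \chi(e,x)=-\beta(x),\qquad \chi(e,e)=1 .
\end{equation}
The vector $g=e-u$ satisfies $\chi(V,g)=0$ and $\chi(g,g)=1$. The map
$j(x)=x-\chi(x,u)e$ satisfies $\chi(jV,e)=0$ and $\chi(jx,jy)=\chi(x,ty)$. So
$T=\spn g\oplus V=\spn e\oplus jV$ is an extension both of $(V,\chi)$ and of
$(V,\chi t)$.

\begin{defn}
The {\it surgery} $s(u,\beta)$ sends a frame $\tau$ of $(V,\chi)$ to the frame
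$\tau\cdot s(u,\beta)=\Res_e\Ind_g\tau$ of $(V,\chi t)$.
\end{defn}

Surgeries act on the right and raise the length by one. By
Lemma~\ref{lem:indres}, they are invertible up to agreement. For an automorphism
$t'$ of $V$, put $s(u,\beta)^{t'}=s(t'^{-1}u,\beta t')$.

\begin{prop}\label{prop:relations}
In each of the following relations, the two sides agree whenever they are
defined$:$
\begin{subequations}\label{eq:relations}
\begin{gather}
s(0,\beta)=s(u,0)=1,\label{R0}\\
s(u,\beta)s(u,\beta')=s(u,\beta+\beta'),\qquad
s(u,\beta)s(u',\beta)=s(u+u',\beta),\label{R1}\\
s(u,\beta)s(u',\beta')=s(u',\beta')\,s(u,\beta)^{1+u'\otimes\beta'}
\quad\text{if }\ \beta(u')\beta'(u)=0.\label{R2}
\end{gather}
\end{subequations}
\end{prop}
\begin{pf}
Suppose that $\beta_1(u_1)=\beta_2(u_2)=\beta_2(u_1)=0$. Put
$k=\beta_1(u_2)$ and let $d\in\ZZ$. We first prove
\begin{equation}\label{eq:master}
s(u_1,\beta_1)\,s(u_2-(k+d)u_1,\beta_2)
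=s(u_2,\beta_2)\,s(u_1,\beta_1-d\beta_2).
\end{equation}
Define $T=V\oplus\ZZ e_1\oplus\ZZ e_2$ by \eqref{eq:surgery} for each index,
together with $\chi(e_1,e_2)=d$ and $\chi(e_2,e_1)=0$. For $g_i=e_i-u_i$ we have
$\chi(g_i,g_j)=\chi(e_i,e_j)+\beta_i(u_j)$. Hence $g=(g_1,g_2)$ and
$e=(e_1,e_2)$ are both exceptional. A frame $\tau$ of $T$ has a restriction
$\Res_g\tau$ to $V$. It also has a restriction $\Res_e\tau$ to
$\{x\mid\chi(x,e)=0\}$, which we identify with $T/\spn e=V$. By
Lemma~\ref{lem:indres}, it suffices to show that each side of
\eqref{eq:master} carries $\Res_g\tau$ to $\Res_e\tau$, up to agreement.

For $i=1,2$ put
\[
T_i=V\oplus\ZZ e_i,\qquad T_i'=\{x\in T\mid\chi(x,e_i)=0\},\qquad
T_i\cap T'_i=j_iV.
\]
Two exceptional bases of a rank two lattice which share a member are
equivalent. Hence the restrictions of $\tau$ to $j_iV$ through $T_i$ and through
$T_i'$ coincide. For the same reason $\Res_g$ factors through $T_i$, and
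$\Res_e$ factors through $T_i'$. The lattice $T_i$ defines the surgery
$s(u_i,\beta_i)$. It remains to identify the surgery defined by $T_i'$.

We have $T_1'=j_1V\oplus\ZZ e_2$, with
\[
\chi(j_1x,e_2)=\chi(x,u_2-du_1)=\chi\bigl(j_1x,j_1(u_2-(k+d)u_1)\bigr)
\]
and $\chi(e_2,j_1x)=-\beta_2(x)$. We have $T_2'=j_2V\oplus\ZZ e'$, where
$e'=e_1-de_2$, with
\[
\chi(j_2x,e')=\chi(j_2x,j_2u_1),\qquad \chi(e',j_2x)=-(\beta_1-d\beta_2)(x).
\]
These are the second factors in \eqref{eq:master}, which is now proved.

The relation $s(0,\beta)=1$ is part of Lemma~\ref{lem:indres}. Taking $u_2=0$
and $d=-1$ gives the first relation in \eqref{R1}. Invertibility then gives
$s(u,0)=1$. Taking $\beta_1=0$ and $d=-1$ gives the second relation in
\eqref{R1}. The choices $d=0$ and $d=-k$ give the two cases of \eqref{R2}. \qed
\end{pf}

Suppose that a word $w$ in surgeries is rewritten into $w'$ by the relations
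\eqref{eq:relations}, passing only through words of at most $m$ letters. Each
letter carries $\approx_\ell$ to $\approx_{\ell+1}$. So for a frame $\tau$ of
length $\ell$,
\begin{equation}\label{eq:width}
\tau\cdot w\approx_{\ell+m+C_0}\tau\cdot w',
\end{equation}
however many relations are used.

\begin{lem}\label{lem:triangular}
Let $H=(H_1,H_2)$ be an exceptional basis of $(V,\chi)$. Suppose that
$u\in\spn{H_1}$ and $\beta(H_1)=0$. Then $H$ is exceptional for
$\chi(1+u\otimes\beta)$, and $[H]\cdot s(u,\beta)$ is a padding of $[H]$.
\end{lem}
\begin{pf}
The sequence $(H_1,e,H_2)$ is exceptional in $T$, and $jH_2=H_2$. Hence
$(g,H)\sim(H_1,e,H_2)\sim(e,jH)$. \qed
\end{pf}

\subsection{A Whitehead lemma of linear size}

\begin{thm}\label{thm:whitehead}
There is an absolute constant $C\in\ZZ_{>0}$ with the following property. If
$E$ and $F$ are exceptional bases of a lattice $K$ of rank $n$, then
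\[
[E,E^\op]\approx_{Cn}[F,F^\op]
\]
as frames of the orthogonal sum $K\oplus K^\op$.
\end{thm}
\begin{pf}
We write $\approx$ for $\approx_\ell$ with $\ell$ at most an absolute multiple
of $n$. Every equality of words below is obtained through words of length
$O(n)$, so that \eqref{eq:width} applies.

Regard $K$ as a group and put $V=K\oplus K^*$. Functionals on either summand
are extended by zero. The letters $s(u,\beta)$ with $u\in K$ and $\beta(K)=0$
commute and are additive in each argument. For $\varphi:K^*\to K$, let
$X(\varphi)$ be a word of $n$ such letters with $\sum u\otimes\beta=\varphi$.
Any two choices are equal. Indeed, we can keep one letter for each member of a
fixed basis of functionals, and absorb the other letters into these, one basis
functional at a time. Define $Y(\psi)$ for $\psi:K\to K^*$ in the same way. For
an isomorphism $\varphi$ with inverse $\psi$, put
\[
w(\varphi)=X(\varphi)Y(-\psi)X(\varphi).
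\]
This word has $3n$ letters and its inverse is $w(-\varphi)$. The corresponding
automorphism of $V$ is $(y,\zeta)\mapsto(\varphi\zeta,-\psi y)$.

For a unimodular form $\chi$ on $K$, take $\psi y=\chi(\cdot,y)$ and put
\[
\widehat\chi((x,\xi),(y,\zeta))=\chi(x,y)+\xi(\varphi\zeta).
\]
The map $1\oplus\varphi$ identifies $(V,\widehat\chi)$ with $K\oplus K^\op$. The
word $w(-\varphi)$ changes $\widehat\chi$ into the form
$\eta=\xi(y)-\zeta(x)$, which does not depend on $\chi$.

Let $E$ be exceptional for $\chi$, and let $E^*$ be the dual basis of $K^*$.
Since $\varphi e_i^*=e_i^\flat$, the basis $(E,E^*)$ is exceptional for
$\widehat\chi$ and equivalent to $(E,E^\op)$, by \eqref{eq:dual}. Define a frame
of $(V,\eta)$ by
\[
\theta(\chi,E)=[E,E^*]\cdot w(-\varphi).
\]
It is unchanged when $E$ is replaced by an equivalent basis. We claim that
\begin{equation}\label{eq:claim}
\theta(\chi,E)\approx\theta(\chi',E)
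\quad\text{if $E$ is exceptional for both $\chi$ and $\chi'$.}
\end{equation}

Elementary matrices generate the unitriangular group. Concatenating chains does
not increase the lengths of the frames in them. So we may assume $\chi'=\chi t$,
where $t=1+u\otimes\beta$, $u=e_i$, $\beta=\pm e_j^*$ and $i<j$. Then
$\varphi'=t^{-1}\varphi$. Put $s=s(u,\beta)$ and $s'=s(\psi u,\beta\varphi)$.
These letters commute. By \eqref{R2}, the letter $s$ can be moved past all the
letters of $w(-\varphi)$, conjugating each of them. Thus
\begin{equation}\label{eq:w1}
w(-\varphi)\,s=s\,w(-\varphi').
\end{equation}
We also have
\begin{equation}\label{eq:w2}
s\,w(\varphi)=w(\varphi)\,s'.
\end{equation}
To see this, move $s$ to the right through the three factors of $w(\varphi)$.
Its arguments change as follows:
\[
(u,\beta)\longmapsto(u,\beta+\beta\varphi)\longmapsto
(u+\psi u,\beta\varphi)\longmapsto(\psi u,\beta\varphi).
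\]
The hypothesis of \eqref{R2} holds in the first factor because $u\in K$. It
holds in the third because $\beta\varphi$ vanishes on $K$. Write the second
factor as $\prod_k s(-\psi e_k,e_k^*)$, with $k=i$ first. For $k=i$ we have
$(\beta+\beta\varphi)(\psi e_i)=0$, and for $k\ne i$ we have
$e_k^*(u+\psi u)=0$. This proves \eqref{eq:w2}.

The word $ss'^{-1}$ changes $\widehat\chi$ into $\widehat{\chi'}$. The vector
$\psi u$ lies in $\spn{e_1^*,\dots,e_i^*}$, and $\beta\varphi$ vanishes on this
group and on $K$. So Lemma~\ref{lem:triangular} applies to both letters. Using
\eqref{eq:w1} and then \eqref{eq:w2}, we obtain
\begin{align*}
\theta(\chi',E)&\approx[E,E^*]\cdot s'^{-1}s\,w(-\varphi')\\
&\approx[E,E^*]\cdot s'^{-1}w(-\varphi)\,s\approx\theta(\chi,E),
\end{align*}
where $[E,E^*]$ is taken as a frame of $(V,\widehat\chi)$. This proves
\eqref{eq:claim}.

Every basis $E$ of the group $K$ is orthonormal for some form. By
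\eqref{eq:claim}, it determines a class $\theta(E)$ for $\approx_\ell$, with one
fixed $\ell=O(n)$. Mutations for the orthonormal form show that $\theta(E)$ is
invariant under permutations and changes of sign. A mutation for a form with
$\chi(e_1,e_2)=-1$ shows that it is invariant under $e_2\mapsto e_2+e_1$. These
operations generate ${\rm GL}_n(\ZZ)$. Hence
$\theta(\chi,E)\approx\theta(\chi,F)$. Applying $w(\varphi)$ to both sides
proves the theorem. \qed
\end{pf}

\section{Universal Sequences}\label{sec:universal}

\subsection{Realization of a chain of frames}
The chain in Theorem~\ref{thm:whitehead} passes through many different
lattices. We now carry it out inside a single one.

\begin{defn}
Let $\spn R\oplus M$ be an extension. The sequence $R$ is
{\it $\ell$-universal over $M$} if the following holds. For each extension
$\spn c\oplus M$ of length at most $\ell$, we have $R\sim(r,c')$, where $c'$ has
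the same Gram matrix and the same functionals on $M$ as $c$. We call $c'$ a
{\it copy} of $c$.
\end{defn}

\begin{prop}\label{prop:reuse}
Let $Z=(R_0,R_1,R_2)$ define an extension of $M$. Suppose that $R_1$ and $R_2$
are $\ell$-universal over $M$, and that $R_0$ is $\ell$-universal over
$\spn{R_1,R_2}\oplus M$. If $H,H'$ are exceptional bases of $M$ with
$[H]\approx_\ell[H']$, then $(Z,H)\sim(Z,H')$.
\end{prop}
\begin{pf}
For an exceptional sequence $Z'=(A,c,B)$, put $Z'\setminus c=(A,\LM_cB)$. Its
equivalence class is not changed by equivalences within $A$, $c$ or $B$. Nor is
it changed by moving a member of $B$ to the left through $c$.

Let $\tau=(c,J)$ be a frame of $M$ of length at most $\ell$. For a copy $c'$ of
$c$, let $J_{c'}$ be the corresponding basis of $\spn{c'}\oplus M$. For $i=1$
or $2$, choose an equivalence $R_i\sim(r_i,c_i)$ with $c_i$ a copy of $c$.
Substitute it in $Z$ to obtain $Z'$. We call the exceptional basis
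$(Z'\setminus c_i,J_{c_i})$ an $i$-realization of $\tau$.

We claim that each $1$-realization is equivalent to each $2$-realization.
Choose $R_0\sim(r_0,f)$, where $f$ is a copy of $c$ whose pairings with $c_1$
and with $c_2$ are both given by the Gram matrix of $c$. Let $Z'$ be the result
of all three substitutions. Fix $i$, and move the other members to the left to
obtain $Z'\sim(r,f,c_i)$. Put $w=f-c_i$, member by member. Then
\[
Z'\setminus c_i\sim(r,f),\qquad Z'\setminus f\sim(r,w).
\]
We have $\chi(w,c_i)=\chi(w,M)=0$. The map $\RM_w$ fixes $M$ and sends $c_i$ to
$f$. Consequently
\[
(r,f,J_{c_i})\sim(r,J_{c_i},w)\sim(r,w,J_f).
\]
Both realizations are thus equivalent to $(Z'\setminus f,J_f)$.

Realizations of both kinds exist, so all realizations of $\tau$ lie in one
equivalence class. This class respects the identification of frames. A
realization of a padding of $\tau$ is equivalent to a realization of $\tau$.
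Hence the class is constant along a chain for $\approx_\ell$. For $[H]$ it is
the class of $(Z,H)$. \qed
\end{pf}

\subsection{Universal sequences in tensor products}
We use the following standard identities. Suppose that $Q,Q'$ is an exceptional
pair with $\chi(Q,Q')=2$, and put $\Delta'=Q-Q'$. This vector is orthogonal to
$Q$ and $Q'$ for the symmetric form. For $x$ with $(x,\Delta')=0$, define the
Eichler transformation
\[
T_x(z)=z+(z,\Delta')x-\bigl((z,x)+\chi(x,x)(z,\Delta')\bigr)\Delta'.
\]
If $\chi(c,c)=1$ and $(c,\Delta')=0$, direct calculation gives
\begin{equation}\label{eq:eichler}
T_xT_y=T_{x+y},\qquad r_cT_xr_c=T_{r_c(x)},\qquad r_Qr_{Q'}=T_{-Q}.
\end{equation}
In particular, a group which contains $r_c$ and $T_x$ contains $T_{(x,c)c}$.

\begin{prop}\label{prop:universal}
Let $N$ be a lattice and let $k\ge1$. There is an extension
$\spn{G_0}\oplus N$ with the following property. For every $n$ and every lattice
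$K$ with a primitive exceptional basis $E$ of length $n$, the sequence
$E\boxtimes G_0$ is $kn$-universal over $K\otimes N$.
\end{prop}
\begin{pf}
It is enough to treat $k=1$. For general $k$, repeat the construction $k$
times, each time over the whole lattice obtained so far. Then realize the
desired sequence from right to left, $n$ members at a time.

Choose a basis $g_1,\dots,g_m$ of $N$. Put
\[
G_0=(p,p',q,q',U_0),\qquad U_0=(u_0,u_0',\dots,u_m,u_m',g_0).
\]
The new non-zero entries above the diagonal are
\begin{gather*}
\chi(p,p')=\chi(q,q')=\chi(u_s,u'_s)=2,\qquad \chi(p,q)=\chi(p',q)=1,\\
\chi(q,x)=\chi(q',x)=1\quad(x\in U_0),\qquad \chi(u_s,g_s)=1\quad(0\le s\le m).
\end{gather*}
Put $\delta=p-p'$, $\delta'=q-q'$ and
$I=K\otimes\spn{u_0-u_0',\dots,u_m-u_m'}$. We shall use three facts. The group
$\spn{\delta,\delta'}$ is orthogonal on both sides to itself, to $U_0$ and to
$N$. We have $\chi(I,I)=0$. Finally, $y\mapsto\chi(y,\cdot)$ gives an
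isomorphism
\begin{equation}\label{eq:perfect}
I\cong\bigl(K\otimes(\ZZ g_0\oplus N)\bigr)^*.
\end{equation}

Order $E\boxtimes G_0$ as $(B_1,\dots,B_n,U)$, where
$B_i=e_i\otimes(p,p',q,q')$ and $U=E\boxtimes U_0$. Fix an extension of
$K\otimes N$ of length $n$. By descending induction on $i$ we construct an
equivalence
\begin{equation}\label{eq:induction}
E\boxtimes G_0\sim(\,*\,,B_1,\dots,B_i,\sigma U,h_{i+1},\dots,h_n)
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] The map $\sigma$ is linear on $\spn U$ and is the identity on $I$,
and $\sigma-1$ has values in $K\otimes\delta$.
\item[(b)] We have $h_j\in e_j\otimes(p+g_0)+I+K\otimes\spn{\delta,\delta'}$.
\item[(c)] The $h_j$ have the prescribed mutual pairings and the prescribed
functionals on $K\otimes N$.
\end{enumerate}
For $i=n$ take $\sigma=1$. The case $i=0$ proves the proposition.

Suppose that \eqref{eq:induction} is given. Write $B_i=(P,P',Q,Q')$,
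$\Delta=P-P'$, $\Delta'=Q-Q'$ and $D=(Q,Q',\sigma U)$. We work in the lattice
$\spn{P,P',D}$. Let $\Gamma$ be the group generated by the $r_c$ with $c\in D$.
For the symmetric form, $\Delta$ is orthogonal to the whole lattice, $\Delta'$
is orthogonal to $D$, and $(P,\Delta')=1$.

We first show that $T_x\in\Gamma$ for all $x\in\spn{\sigma U}$. For a member $c$
of $(Q,\sigma U)$, let $d(c)\ge0$ generate the group
$\{d\in\ZZ\mid T_{dc}\in\Gamma\}$. By \eqref{eq:eichler}, $d(Q)=1$ and $d(c')$
divides $d(c)(c,c')$. The Gram matrix of $(Q,\sigma U)$ equals that of $(Q,U)$.
It is primitive, since each $E\otimes x$ with $x\in U_0$ is primitive and
$\chi(Q,e_i\otimes x)=1$. So no prime divides any $d(c)$, as required.

Next we show that, for every $\gamma\in\Gamma$,
\begin{equation}\label{eq:drag}
(P,P',D)\sim(\widetilde D,\gamma P+\Delta,\gamma P),\qquad
\widetilde D\equiv D\pmod{\Delta}.
\end{equation}
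Consider two adjacent members $h+\Delta,h$. This pair can pass a neighbor $c$,
in either direction, in two ways. In one, $c$ is unchanged and $r_c$ is applied
to both members of the pair. In the other, the pair is unchanged and $c$ is
reflected in both of its members, which changes $c$ by a multiple of $\Delta$.
Modulo $\Delta$, we may therefore take the pair to any position and apply any
$r_c$ to it, leaving $D$ unchanged. Mutations and changes of sign inside the pair
add any multiple of $\Delta$ to both members. This proves \eqref{eq:drag}.

Take $\gamma=T_x$ with $x=\sigma(e_i\otimes g_0)+y$ and $y\in I$. Then
\[
h_i:=\gamma P=P+\sigma(e_i\otimes g_0)+y+\nu\Delta'
\]
for some $\nu\in\ZZ$, and (b) holds. The functional $\chi(\Delta',\cdot)$
vanishes on $K\otimes N$ and on $h_j$ for $j>i$. Moreover
$\chi(y,h_j)=\chi(y,e_j\otimes g_0)$ by (b). Thus \eqref{eq:perfect} allows us
to choose $y$ so that (c) holds.

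In \eqref{eq:drag}, each member $c$ of $D$ is replaced by $c+\lambda(c)\Delta$.
Since the new sequence is exceptional and $\chi(h_i,\Delta)=-1$, we have
$\lambda(c)=\chi(h_i,c)$. By (b), $\chi(h_i,I)=0$. So the new map $\sigma$ again
satisfies (a). Move $h_i+\Delta$ and the first two members of $\widetilde D$ to
the left end. This completes the induction. \qed
\end{pf}

\subsection{Grids}
The {\it incidence matrix} of a finite poset has $(x,y)$-entry $1$ if $x\le y$
and $0$ otherwise. An {\it $a$-grid} is an exceptional sequence whose Gram
matrix is the incidence matrix of $\{1,\dots,a\}^2$ with the product order.

\begin{lem}\label{lem:grid}
Let $S$ be an upper unitriangular integer matrix. For all large $a$, any
exceptional sequence containing an $a$-grid as a subsequence is equivalent to
one which ends with a sequence of Gram matrix $S$.
\end{lem}
\begin{pf}
A finite subset of $\RR^2$, with the product order, embeds in $\{1,\dots,a\}^2$
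for large $a$. The inverse of its incidence matrix is its M\"obius function. By
\eqref{eq:dual}, it suffices to find such a subset containing a chain
$x_1<\dots<x_m$ on which the M\"obius function takes prescribed values above
the diagonal.

Put $x_i=(i,i)$ and $\varepsilon_d=1/(d+2)$. For $i<j$, place a finite set
$Q_{ij}$ very near the point $(i+\varepsilon_{j-i},\,j-\varepsilon_{j-i})$. The
open interval between $x_i$ and $x_j$ consists of the $x_k$ with $i<k<j$ and the
sets $Q_{kl}$ with $i\le k<l\le j$. The points of $Q_{ij}$ are incomparable with
all the other points of this interval.

By Hall's theorem \cite[Section~3.8]{st}, the M\"obius function at $(x_i,x_j)$
is the reduced Euler characteristic of the order complex of the interval. It is
therefore the Euler characteristic of $Q_{ij}$ plus a term depending only on the
$Q_{kl}$ with $l-k<j-i$. An antichain of $r$ points has Euler characteristic
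$r$. Two incomparable points placed below such an antichain give $2-r$. Both
configurations fit in an arbitrarily small square. So we can choose the $Q_{ij}$
by induction on $j-i$. \qed
\end{pf}

\section{Main Theorem}

Call an exceptional basis $G$ {\it $a$-admissible} if its length is even, it
contains an $a$-grid, and the entries $\pm1$ of its Gram matrix form a connected
graph.

\begin{thm}\label{thm:lattice}
There is an integer $a_0$ with the following property. Let $K$ be any lattice
with an isometry $K^\op\to K$, and write $E^\vee$ for the image of $E^\op$. Let
$E,F$ be primitive exceptional bases of $K$ with $F\sim F^\vee$. If
$G=(g_1,\dots,g_r)$ is $a$-admissible and $a\ge a_0$, then
\[
F\boxtimes G\sim(E_1\otimes g_1,\dots,E_r\otimes g_r),\qquad
E_s\in\{E,E^\vee\}.
\]
\end{thm}
\begin{pf}
Let $N$ have an orthonormal basis $g,g'$. Apply
Proposition~\ref{prop:universal} three times with $k=C$, each time over the
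lattice obtained so far. We obtain an exceptional sequence $(G_1,g,g')$ which
does not depend on $K$. For every primitive basis $B$ of $K$, the sequence
$B\boxtimes G_1$ satisfies the hypotheses of Proposition~\ref{prop:reuse}, with
$\ell=C\,{\rm rank}\,K$ and $M=K\otimes N\cong K\oplus K^\op$. By
Theorem~\ref{thm:whitehead} and $F\sim F^\vee$,
\begin{equation}\label{eq:convert}
(B\boxtimes G_1,\,F\otimes g,\,F\otimes g')\sim
(B\boxtimes G_1,\,E\otimes g,\,E^\vee\otimes g').
\end{equation}

Let $m$ be the length of $G_1$. Choose $a_0$ such that $a_0^2\ge3m+2$ and such
that Lemma~\ref{lem:grid} applies to the Gram matrix of $(G_1,g,g')$ for
$a\ge a_0$. Then $G$ is equivalent to a basis which ends with a copy of this
sequence.

By Lemma~\ref{lem:labels}, we may distribute labels in any order. Start with $r$
labels $F$. As long as at least $m+2$ of them remain, use \eqref{eq:convert}
with $B=F$ to replace two of them by $E$ and $E^\vee$. At the end of this
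process there are at least $(r-m-1)/2\ge m$ labels $E$, and an even number of
labels $F$. Now use \eqref{eq:convert} with $B=E$ to replace the remaining
labels $F$. \qed
\end{pf}

Fix an odd $a\ge\max(a_0,3)$. We take it so large that Lemma~\ref{lem:grid} also
applies to a sequence $(q,q',b,b')$ whose non-zero entries above the diagonal
are
\begin{equation}\label{eq:small}
\chi(q,q')=2,\qquad \chi(q,b)=\chi(q',b)=\chi(b,b')=1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first describe the auxiliary factors. Let $\Sigma\subset\FF_1$ be the
exceptional curve. The full exceptional collection
$(\O_\Sigma(-1)[1],\O,\O(1),\O(2))$ has all entries in the first row of its
Euler matrix equal to $1$. Let $G$ be the class of its $2a$-th exterior tensor
power on $Y=\FF_1^{2a}$. The tensor products of the first two objects have the
incidence matrix of $\{0,1\}^{2a}$ as their Gram matrix, so they contain an
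$a$-grid. Thus $G$ is $a$-admissible. Gamma conjecture II holds for $\FF_1$
\cite[Theorem~1.4]{hkls}, and all full exceptional collections on $\FF_1$ are
related by mutations and shifts \cite{ko}. By Lemma~\ref{lem:product}, the
asymptotic bases of $X\times Y$ are equivalent to $F\boxtimes G$.

For $A=(a,1,1)$, the orbifold $\PP^1_A=\PP(1,a)$ has the full exceptional
collection $(\O,\O(1),\dots,\O(a))$ of even length. It satisfies
$\chi(\O(i),\O(j))=1$ for $0\le j-i<a$. The class $G$ of its exterior tensor
square on $Y=\PP^1_A\times\PP^1_A$ is therefore $a$-admissible. By the theorem
of Iwaki and Takahashi \cite{it}, the Stokes matrix of $\PP^1_A$ is the Euler
matrix of a full exceptional collection. All such collections are related by
mutations and shifts \cite{me}. The Frobenius manifold of $X\times Y$ is the
tensor product of those of the factors \cite{ajt}, and so is its Stokes matrix
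\cite[Lecture~4]{d:2}. Hence each Stokes matrix of $X\times Y$ is the Gram
matrix of a basis equivalent to $F\boxtimes G$.

Now let $E$ be the class of a primitive full exceptional collection on $X$. The
derived duals of its objects, in reverse order, form a full exceptional
collection of class $E^\vee$. By Lemma~\ref{lem:selfdual} and
Theorem~\ref{thm:lattice}, in both cases $F\boxtimes G$ is equivalent to a basis
with labels $E$ and $E^\vee$. The collection on $Y$ decomposes
$D^b{\rm coh}(X\times Y)$ semi-orthogonally into copies of $D^b{\rm coh}(X)$.
Choosing the appropriate collection in each copy, we lift this labelled basis to
a full exceptional collection. Every equivalent basis then lifts as well. This
proves (1) and (2).
\end{proof}

Conversely, suppose that Gamma conjecture II holds for $X\times Y$, where
$Y=\FF_1^{2a}$. Then $F\boxtimes G$ lies in $K(X\times Y)=K(X)\otimes K(Y)$.
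Since $G$ is a basis of $K(Y)$, it follows that $F\subset K(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $\mathcal R$ be the set of members of all bases equivalent to $F$. By
Proposition~\ref{prop:asymptotic} and the hypothesis on $\O_X$, it contains the
class of every line bundle. We have just seen that (3) implies (2). Under (2),
the Stokes matrix is integral and $W=W(X\times\FF_1^{2a})$ preserves a lattice.
So (2) implies (1).

Assume (2), and suppose that the graph of $F$ is disconnected modulo a prime
$p$. Then $K(X)/p$ splits into two non-zero summands, orthogonal on both sides,
and each member of $F$ lies in one of them. Mutations preserve this property, so
each line bundle lies in one of the summands. This contradicts the primitivity
of the given collection. Thus $F$ is primitive, and Theorem~\ref{thm:main}
gives (3).

Finally assume (1). Then $\chi(v,w)$ is real for all $v,w\in\mathcal R$. Choose
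$(q,q',b,b')$ as in \eqref{eq:small}, in a basis equivalent to $G$. The group
$W$ is unchanged by mutations. It therefore contains the reflection in
$w\otimes g$ for all $w\in\mathcal R$ and $g\in\{q,q',b,b'\}$.

Fix $v\in\mathcal R$, and use \eqref{eq:eichler} with $Q=v\otimes q$ and
$Q'=v\otimes q'$. All the vectors $w\otimes b$ and $w\otimes b'$ are orthogonal
to $\Delta'$. Since $(Q,v\otimes b)=1$, we have $T_{v\otimes b}\in W$. Consider
a closed walk $c_0,\dots,c_k$ among these vectors with $c_0=c_k=v\otimes b$, and
put $\rho=\prod_s(c_{s-1},c_s)$. Repeated use of \eqref{eq:eichler} shows that
$T_{\lambda v\otimes b}\in W$ for every $\lambda\in\ZZ[\rho]$. The map
$\lambda\mapsto T_{\lambda v\otimes b}$ is continuous. It is injective, because
$T_{\lambda v\otimes b}(v\otimes b)=v\otimes b-2\lambda\Delta'$. So $\ZZ[\rho]$
is a discrete subring of $\RR$, and $\rho\in\ZZ$.

We have $(w\otimes b,w'\otimes b')=\chi(w,w')$. Walks of length two and four
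therefore give
\[
\chi(v,w)^2\in\ZZ,\qquad
\chi(v,w)\,\chi(w'',w)\,\chi(w'',w')\,\chi(v,w')\in\ZZ
\]
for all line bundles $w,w',w''$. For sufficiently negative $w''$, the two middle
factors are non-zero integers. Hence all the products $\chi(v,w)\chi(v,w')$ are
rational. It follows that there is one square-free integer $d>0$ with
$\chi(v,w)\in\sqrt d\,\ZZ$ for every line bundle $w$. Line bundles generate the
unimodular lattice $K(X)$, so $v\in\sqrt d\,K(X)$. Since $\chi(v,v)=1$, we have
$d=1$. This proves (2).
\end{proof}

\end{document}
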